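\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\End}{\operatorname{End}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{def-non}{Definition}

\begin{document}

\title[Product replacement graphs]{Product replacement graphs of groups with cyclic proper quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Pak predicts that the product replacement graph $\Gamma_k(G)$ of a finite group $G$ is connected as soon as $k$ exceeds the minimal number of generators of $G$. If all proper quotients of $G$ are cyclic, then the work of Burness, Guralnick and Harper on spread places the redundant tuples in a single component. We prove that there is no other component, for any $k \geq 3$, provided that $|G'| \leq c^{|G:G'|}$ and $G$ is large in terms of $c$. For each nonabelian simple group $T$, this establishes the conjecture for all but finitely many of these groups with a composition factor $T$. It also covers the groups of Lie type of any given rank and characteristic, extended by their field automorphisms, over all large fields. For a general finite group and $k \geq d(G)+2$, we extend Dunwoody's theorem on soluble groups to allow large nonabelian chief factors of the same kind. The main tool is an averaging argument over a component of the graph. The case of simple groups, which is Wiegold's conjecture, is not settled here.
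\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This paper concerns the problem of transforming one generating tuple of a finite group into another by elementary moves. Write $d(G)$ for the minimal number of generators of $G$.

\begin{def-non}
Let $G$ be a finite group and let $k \geq d(G)$.
\begin{itemize}
\item[(i)] The \emph{product replacement graph} $\Gamma_k(G)$ has a vertex for each generating $k$-tuple of $G$. An edge corresponds to multiplying one entry, on either side, by another entry or its inverse.
\item[(ii)] A vertex is \emph{redundant} if some $k-1$ of its entries generate $G$.
\end{itemize}
\end{def-non}

The product replacement algorithm \cite{PRA} performs a random walk on this graph. Its connectivity also has a bearing on presentations, since it implies that $\Aut(F_k)$ is transitive on the epimorphisms from the free group $F_k$ to $G$. The central problem is the following conjecture of Pak \cite[Conjecture~2.5.5]{Pak}.

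\begin{conj*}
If $G$ is a finite group and $k > d(G)$, then $\Gamma_k(G)$ is connected.
\end{conj*}

For soluble groups this is a theorem of Dunwoody \cite{Dun}. For simple groups it is a form of an older conjecture of Wiegold, surveyed in \cite{Lub}. Gilman \cite{Gil} proved it for ${\rm L}_2(p)$ and Evans \cite{Evans} for ${\rm L}_2(2^f)$ and the Suzuki groups. With more generators, Garion \cite{Gar} handles ${\rm L}_2(q)$ for $k \geq 4$, and Avni and Garion \cite{AG} handle the simple groups of Lie type when $k$ is large in terms of the rank. More recently, there has been substantial progress on the analogous problems for Lie groups \cite{CDM,CV,Compact}, and Hanany \cite{Han} has shown that, for $k \geq 3$, only finitely many Chevalley groups of a given type over prime fields are characteristic quotients of $F_k$. We are not aware of an earlier proof that $\Gamma_3(G)$ is connected for an infinite family of almost simple groups of twisted Lie rank at least two.

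Our starting point is the theorem of Burness, Guralnick and Harper \cite{BGH} that a finite group has spread at least two if all of its proper quotients are cyclic. In particular, $d(G) \leq 2$ for such a group, and they deduce that the redundant vertices of $\Gamma_k(G)$ lie in one component for each $k \geq 3$ (see \cite[Corollary~7]{BGH}). To prove the conjecture for these groups, one has to show that an arbitrary generating tuple can be made redundant. Our first theorem does this when the abelianisation is large.

\begin{theorem}\label{t:main}
Fix $c \geq 2$ and consider the finite groups $G$ such that every proper quotient of $G$ is cyclic and $|G'| \leq c^{|G:G'|}$. For all but finitely many of these groups, $\Gamma_k(G)$ is connected for every $k \geq 3$.
\end{theorem}

If such a group is insoluble, then $G'$ is its socle and $G' = T^m$ for a nonabelian simple group $T$. The index of $G'$ can be large because $m$ is large, or because $G$ induces a field automorphism of large order on $T$. These two possibilities give the following corollaries.

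\begin{corol}\label{c:wreath}
Let $T$ be a nonabelian finite simple group. Among the finite groups with cyclic proper quotients and a composition factor $T$, all but finitely many satisfy Pak's conjecture. In particular, it holds for $T \wr C_m$ whenever $m$ is sufficiently large.
\end{corol}

\begin{corol}\label{c:lie}
Fix positive integers $r$ and $q_0$. Pak's conjecture holds for all but finitely many almost simple groups $G = \la T,g\ra$ whose socle $T$ is a group of Lie type of rank at most $r$ over $\mathbb{F}_q$ with $q \leq q_0^{|G:T|}$.
\end{corol}

For instance, fix $n$ and a prime $p$. For all large $f$, Corollary~\ref{c:lie} applies to ${\rm P}\Sigma{\rm L}_n(p^f)$, to $\Aut(E_8(p^f))$ and to $\Aut({}^2F_4(2^f))$ with $f$ odd. Neither corollary requires Wiegold's conjecture for $T$.

The method also applies to groups with noncyclic proper quotients. To state the result, we need one more definition.

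\begin{def-non}
Let a group act on $N = T_1 \times \cdots \times T_m$, permuting the nonabelian simple factors transitively. Let $X \leq \Aut(T_1)$ be generated by the inner automorphisms and the automorphisms induced by the stabiliser of $T_1$. We call $N$ \emph{$c$-bounded} if $|T_1| \leq c^{|X:T_1|}$.
\end{def-non}

For a chief factor of a group $G$, the action is by conjugation. Note that $N$ is always $c$-bounded if $|T_1| \leq c$.

\begin{theorem}\label{t:general}
Given $c \geq 2$ and $d \geq 1$, there is an integer $\lambda = \lambda(c,d)$ with the following property. Let $G$ be a finite group with $d(G) \leq d$ and let $N$ be a minimal normal subgroup that is either abelian, or $c$-bounded of order greater than $\lambda$. Then for $k \geq d+2$, the graph $\Gamma_k(G)$ is connected if and only if $\Gamma_k(G/N)$ is connected.
\end{theorem}

At the cost of one generator, this extends Dunwoody's theorem to many insoluble groups. For a given $d$ and a given finite set of nonabelian composition factors, it also reduces the problem to finitely many groups.

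\begin{corol}\label{c:general}
Let $G$ be a finite group with $d(G) \leq d$ whose nonabelian chief factors are all $c$-bounded, and let $k \geq d+2$.
\begin{itemize}
\item[{\rm (i)}] If each nonabelian chief factor has order greater than $\lambda(c,d)$, then $\Gamma_k(G)$ is connected.
\item[{\rm (ii)}] In general, $G$ has a normal subgroup $R$, independent of $k$ and of index bounded in terms of $c$ and $d$, such that $\Gamma_k(G)$ is connected if and only if $\Gamma_k(G/R)$ is connected.
\end{itemize}
\end{corol}

All of these results follow from a theorem on groups with operators. Let $P \leq \Aut(N)$ and write $\la a_1, \dots, a_n\ra_P$ for the smallest $P$-invariant subgroup of $N$ containing $a_1, \dots, a_n$. The tuple $(a_1, \dots, a_n)$ \emph{$P$-generates} $N$ if this subgroup is $N$. A \emph{$P$-move} replaces an entry $a_i$ by $\alpha a_i$, where $\alpha \in \la a_l : l \neq i \ra_P$. These moves are reversible and they preserve $P$-generation. We refer to the resulting equivalence classes as \emph{$P$-classes}.

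\begin{theorem}\label{t:op}
Given $c \geq 2$ and $d \geq 1$, there is an integer $\lambda = \lambda(c,d)$ with the following property. Let $N$ be a direct power of a nonabelian finite simple group and let $P \leq \Aut(N)$ be transitive on the simple factors, with $d(P) \leq d$. Assume that $N$ is $c$-bounded and $|N|>\lambda$. Then for $n \geq 2$, every $P$-class of $P$-generating $n$-tuples contains a tuple with an entry $b$ such that $N = \la b \ra_P$.
\end{theorem}

The reduction to Theorem~\ref{t:op} is given in Section~\ref{s:reduction}, and Section~\ref{s:prelims} collects the facts we need on simple groups. The main step is in Section~\ref{s:orbits}. We let $N$ and $P$ act on a collection of subsets of $N$, chosen so that only boundedly many of them have a short $P$-orbit. We then pick a tuple uniformly at random from the given $P$-class. Its distribution does not change if one entry is multiplied by a random element of the subgroup that the other entries $P$-generate. As a result, a subset with a short orbit under one entry is very likely to have a short orbit under the others. Passing back and forth between two entries, a single short orbit gives rise to a bounded set on which $P$ acts faithfully, and this is impossible if $N$ is large. Hence some entry has no short orbits. In Section~\ref{s:end} we use such an entry to escape from the subfield and diagonal subgroups.

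Several ingredients come from earlier work. The induction on a chief series is Dunwoody's. The theorem of Larsen and Pink \cite{LP} was applied to product replacement graphs in \cite{AG}. Bounding the number of overgroups of a field automorphism by the order of a centraliser is the Shintani descent argument of \cite{BGH}, and separating coordinates by their conjugacy classes is in the spirit of Lucchini and Menegazzo \cite{LM}.

Let us be clear about what is not proved. The averaging argument needs a large group of operators, so it says nothing about simple groups or symmetric groups. Theorem~\ref{t:general} uses one generator more than the conjecture allows. Finally, the values of $\lambda$ given by the proof are very large and we make no attempt to estimate them.

\subsection*{Notation} Groups act on the right and logarithms are to the base two. For a finite simple group $S$, we write $\mu(S)$ for the least index of a proper subgroup. If $\tau$ is an endomorphism of an algebraic group $\bar{G}$, then $\bar{G}_\tau$ is its group of fixed points. The $i$-th coordinate of $a \in T_1 \times \cdots \times T_m$ is denoted by $a(i)$.

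\section{The reduction}\label{s:reduction}

Here we assume Theorem~\ref{t:op} and deduce the other results in Section~\ref{s:intro}, with the same function $\lambda$. We will repeatedly use the fact that one entry of a vertex of $\Gamma_k(G)$ can be multiplied by any word in the other entries without leaving its component.

\begin{lem}\label{l:clear}
Let $N$ be a minimal normal subgroup of a finite group $G$ and assume that $N$ is abelian, or $c$-bounded with $|N|>\lambda(c,d)$. Let
\[
(h_1, \dots, h_d, a_1, \dots, a_n)
\]
be a generating tuple of $G$, where $n \geq 2$ and each $a_i$ is in $N$. Then its component in $\Gamma_{d+n}(G)$ contains a tuple $(h_1, \dots, h_d,b_1, \dots, b_n)$ such that each $b_i$ is in $N$ and at least one of them is trivial.
\end{lem}

\begin{proof}
Let $P \leq \Aut(N)$ be induced by $\la h_1, \dots, h_d\ra$. Each $P$-move on $(a_1, \dots, a_n)$ is realised by a path in the graph. The subgroup $\la a_1, \dots, a_n\ra_P$ is normalised by every entry of the tuple, so it is trivial or equal to $N$. In the first case there is nothing to prove, so assume the second.

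If $N$ is abelian, then it is an irreducible $P$-module, and any nontrivial $a_i$ will $P$-generate it. Otherwise, since $G = \la h_1, \dots, h_d\ra N$, the group $P$ is transitive on the simple factors and $N$ is $c$-bounded with respect to $P$, so Theorem~\ref{t:op} applies. In both cases we can arrange for one entry to $P$-generate $N$. One further move makes another entry trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume that $G \neq 1$. Let $N$ be a minimal normal subgroup, so $G/N$ is cyclic.

Suppose that $N = T_1 \times \cdots \times T_m$ is nonabelian. Then $N = G'$ and $C_G(N)=1$. The subgroup $T_1C_G(T_1)$ contains $N$, so it is normal in $G$. It therefore induces inner automorphisms on every $T_i$, which forces it to equal $N$. Hence $|G:N| = m|X:T_1|$, where $X = N_G(T_1)/C_G(T_1)$, and the hypothesis says that $N$ is $c$-bounded. Since $G$ embeds in $\Aut(N)$, we have $|N|>\lambda(c,1)$ after excluding finitely many groups.

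Thus Lemma~\ref{l:clear} is available with $d=1$, whether or not $N$ is abelian. Let $k \geq 3$. By running the Euclidean algorithm in $G/N$, we can join any vertex of $\Gamma_k(G)$ to one whose last $k-1$ entries are in $N$. By the lemma, every component contains a redundant vertex. The redundant vertices are all in one component by \cite[Corollary~7]{BGH}.
\end{proof}

Corollary~\ref{c:wreath} is obtained by taking $c = |T|$, since $G' = T^m$ and $|G:G'| \geq m$. In Corollary~\ref{c:lie} we have $|T| \leq q^{s}$ for some $s$ depending only on $r$, so we can take $c = q_0^s$.

\begin{proof}[Proof of Theorem~\ref{t:general}]
By Gasch\"utz's lemma \cite{Gas}, each generating $k$-tuple of $G/N$ lifts to a generating $k$-tuple of $G$. So if $\Gamma_k(G)$ is connected, then so is $\Gamma_k(G/N)$.

For the converse, fix generators $g_1, \dots, g_d$ of $G$ and set $n = k-d$. By lifting a path in $\Gamma_k(G/N)$, we can join any vertex of $\Gamma_k(G)$ to a tuple $(h_1, \dots, h_d,a_1, \dots, a_n)$ with $h_i \in g_iN$ and $a_l \in N$. Suppose that $h_i \neq g_i$ for some $i$. By Lemma~\ref{l:clear}, we may assume that some $a_l$ is trivial. The other entries then generate $G$, so we can replace $a_l$ by $h_i^{-1}g_i \in N$, and then replace $h_i$ by $g_i$. The new tuple has the same form. After at most $d$ repetitions we have $h_i = g_i$ for all $i$, and such a tuple is joined to $(g_1, \dots, g_d,1, \dots, 1)$.
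\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:general}]
Part (i) follows by applying Theorem~\ref{t:general} along a chief series. For (ii), let $R$ be the intersection of the normal subgroups of $G$ of index at most $\lambda!$. Since $d(G) \leq d$, the index of $R$ is bounded in terms of $c$ and $d$. Every chief factor of order at most $\lambda$ is centralised by $R$, so the nonabelian chief factors of $G$ below $R$ have order greater than $\lambda$. Now apply Theorem~\ref{t:general} to the factors below $R$ in a chief series through $R$.
\end{proof}

\section{Preliminaries on simple groups}\label{s:prelims}

Throughout this section, $T$ is a nonabelian finite simple group and
\[
T \leq X \leq \Aut(T), \qquad |T| \leq c^{|X:T|}.
\]
We say that a quantity is \emph{bounded} if it is bounded above in terms of $c$. We fix a sufficiently large constant $c_0$, depending only on $c$, and call $T$ \emph{small} if $|T| \leq c_0$ and \emph{large} otherwise. Alternating and sporadic groups have at most four outer automorphisms, so a large group is of Lie type.

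\subsection{Automorphisms}\label{ss:aut}

Suppose that $T$ is large and is defined over $\mathbb{F}_q$, where $q=p^f$. Write $T = (\bar{G}_\sigma)'$, where $\bar{G}$ is a simple algebraic group of adjoint type and rank $r$ over $\bar{\mathbb{F}}_p$, and $\sigma$ is a Steinberg endomorphism commuting with the standard $p$-power Frobenius map $\varphi$. We recall the following facts from \cite[Section~2.5]{GLS}.
\begin{itemize}
\item[(a)] The group $\bar{G}_\sigma$ is normal in $\Aut(T)$ and $|\bar{G}_\sigma:T| \leq r+1$.
\item[(b)] The image of $\varphi$ in $\Aut(T)/\bar{G}_\sigma$ is central and has order at most $3f$.
\item[(c)] The subgroup $A_0 = \bar{G}_\sigma\la\varphi\ra$ has index at most $6$ in $\Aut(T)$.
\end{itemize}

\begin{lem}\label{l:special}
If $T$ is large, then $X$ meets $\bar{G}_\sigma\varphi^i$ for some $i \geq 1$ with $p^{ri} \leq c^{72}$. In particular, $p$ and $r$ are bounded.
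\end{lem}

\begin{proof}
The image of $X \cap A_0$ in $A_0/\bar{G}_\sigma$ is generated by $\varphi^i$ for some divisor $i$ of $|A_0:\bar{G}_\sigma|$. Hence $|X:T| \leq 18(r+1)f/i$. By considering a Sylow $p$-subgroup, we see that $|T| \geq p^{fr(r+1)/4}$. Now compare these two bounds with $|T| \leq c^{|X:T|}$.
\end{proof}

An automorphism of a large group $T$ is \emph{special} if it lies in $\bar{G}_\sigma\varphi^i$ for some $i \geq 1$ with $p^i \leq c^{72}$. If $T$ is small, then we regard every automorphism as special. In both cases, the special automorphisms form a normal subset of $\Aut(T)$ which is a union of cosets of $T$ and which meets $X$.

\subsection{Subfield subgroups}\label{ss:subfield}

Let $T$ be large. By a \emph{subfield subgroup} we mean a nonabelian simple subgroup of $\bar{G}$ of the form $(\bar{G}_\tau)'$, where $\tau$ is any Steinberg endomorphism. Such a subgroup has trivial centraliser in $\bar{G}$, and so its normaliser is finite. Every automorphism of $T$ extends to a product of inner, field and graph automorphisms of the abstract group $\bar{G}$, so $\Aut(T)$ permutes the subfield subgroups contained in $T$.

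We will use the following results of Larsen and Pink (see Theorem~0.5 and Section~3 of \cite{LP}).

\begin{thm}\label{t:lp}
Fix the root system of $\bar{G}$.
\begin{itemize}
\item[{\rm (i)}] There is a representation $\rho\colon \bar{G} \to {\rm GL}(V)$, defined over $\mathbb{Z}$ and independent of $p$, with the following property. If a finite subgroup $H$ has the same invariant subspaces on $V$ as $\bar{G}$, then $(\bar{G}_\tau)' \leq H \leq \bar{G}_\tau$ for some subfield subgroup $(\bar{G}_\tau)'$.
\item[{\rm (ii)}] On any fixed representation defined over $\mathbb{Z}$, the groups $\bar{G}_\tau$ and $\bar{G}$ have the same invariant subspaces whenever $|\bar{G}_\tau|$ is sufficiently large.
\end{itemize}
\end{thm}

In (i), note that $H' = (\bar{G}_\tau)'$ and that $|H:H'|$ is bounded. Since $r$ is bounded, so is $\dim V$. For $Y \subseteq \bar{G}$, let $U(Y)$ be the subspace of $\End(V)$ spanned by $\rho(Y)$.

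\begin{lem}\label{l:span}
If $S$ is a subfield subgroup with $|S|>c_0$, then $U(S) = U(\bar{G})$.
\end{lem}

\begin{proof}
Write $S = (\bar{G}_\tau)'$. The algebra $U(S)$ is invariant under conjugation by $\bar{G}_\tau$. As $c_0$ is large, Theorem~\ref{t:lp}(ii) for $\End(V)$ shows that it is invariant under $\bar{G}$. It therefore contains the image of every conjugate of $S$, and these conjugates generate the abstract simple group $\bar{G}$.
\end{proof}

\begin{lem}\label{l:count}
There is a bounded constant $D$ such that, for each $y \geq 2$, a special automorphism $x$ of a large group $T$ normalises at most $D\log y$ subfield subgroups $S \leq T$ with $|S| \leq y$.
\end{lem}

\begin{proof}
By the Lang--Steinberg theorem, each Steinberg endomorphism is $\bar{G}$-conjugate to a standard one. Hence the subfield subgroups of order at most $y$ form $O(\log y)$ classes under $\bar{G}$. Extend $x \in \bar{G}_\sigma\varphi^i$ to a Steinberg endomorphism of $\bar{G}$. It is conjugate to $\varphi^i$, so $|\bar{G}_x|$ is bounded.

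Suppose that $x$ normalises $S$. Then it normalises $S^g$ if and only if $g^xg^{-1} \in N_{\bar{G}}(S)$. The fibres of the map $g \mapsto g^xg^{-1}$ have size $|\bar{G}_x|$, so at most $|N_{\bar{G}}(S)||\bar{G}_x|$ elements $g$ satisfy this condition. They account for at most $|\bar{G}_x|$ conjugates of $S$.
\end{proof}

\subsection{Closed sets}\label{ss:closed}

The next definition records the features of the Zariski topology that we need, in a form that also makes sense for small groups.

\begin{defn}\label{d:system}
A \emph{$D$-system} on $T$ is a collection of subsets of $T$, called \emph{closed}, with the following properties.
\begin{itemize}
\item[(C1)] The collection contains $T$ and all singletons. It is stable under intersections, under left and right translations, and under $\Aut(T)$.
\item[(C2)] A chain of closed sets has at most $D$ members.
\item[(C3)] If $x$ is special and $j \geq 1$, then $x^j$ stabilises at most $D^j$ closed sets.
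\end{itemize}
The \emph{closure} of a subset is the smallest closed set containing it. A subgroup is \emph{dense} if its closure is $T$.
\end{defn}

If $Y$ is closed and nonempty, then its stabiliser
\begin{equation}\label{e:stab}
\{t \in T : Yt = Y\} = \bigcap_{y \in Y} y^{-1}Y
\end{equation}
is a closed subgroup. Suppose that $Y$ is the closure of a subgroup $H$. Then the stabiliser contains $H$, and hence contains $Y$. It is also contained in $Y$, since $1 \in Y$. Thus the closure of a subgroup is a subgroup.

\begin{prop}\label{p:system}
For some bounded $D$, there is a $D$-system on $T$ with the following properties.
\begin{itemize}
\item[{\rm (i)}] If $H$ is a proper dense subgroup, then $T$ is large, $H'$ is a subfield subgroup and $|H:H'|$ is bounded.
\item[{\rm (ii)}] If $T$ is large, then each subfield subgroup $S \leq T$ with $|S|>c_0$ is dense.
\end{itemize}
\end{prop}

\begin{proof}
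If $T$ is small, then we declare every subset to be closed. Now assume that $T$ is large. Let $\mathcal{C}_0$ consist of the sets $T \cap \rho^{-1}(U)$, where $U$ is a subspace of $\End(V)$. This collection is stable under intersections, translations and $A_0$. It contains the singletons, since $\rho$ is nontrivial and $\bar{G}$ is simple. Let $\gamma_1 = 1, \dots, \gamma_s$ be right coset representatives for $A_0$ in $\Aut(T)$, so $s \leq 6$. We take the closed sets to be the intersections
\[
Y_1^{\gamma_1} \cap \cdots \cap Y_s^{\gamma_s} \qquad (Y_l \in \mathcal{C}_0).
\]
Then (C1) holds. A closed set $Y$ is determined by the $s$ subspaces $U_l(Y) = U(Y^{\gamma_l^{-1}})$, because it is the intersection of the sets $(T \cap \rho^{-1}(U_l(Y)))^{\gamma_l}$. Setting $v = (\dim V)^2$, we deduce that a chain has at most $6v+1$ members, which gives (C2).

For (C3), suppose that $x \in \bar{G}_\sigma\varphi^i$ is special and that $x^j$ stabilises $Y$. Then $Y^{\gamma_l^{-1}}$ is stabilised by $\gamma_lx^j\gamma_l^{-1} \in \bar{G}_\sigma\varphi^{ij}$. Since $\rho$ is defined over $\mathbb{F}_p$, this automorphism is induced by a $p^{ij}$-semilinear bijection of $\End(V)$, which must stabilise $U_l(Y)$. By Lang's theorem, the subspaces stabilised by such a bijection correspond to the subspaces of $(\mathbb{F}_{p^{ij}})^v$, and there are at most $p^{ijv^2}$ of these. So there are at most $p^{6ijv^2}$ possibilities for $Y$, and (C3) follows since $p^i$ is bounded.

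If $H$ is dense, then $U(H) = U(T)$, and this is $U(\bar{G})$ by Lemma~\ref{l:span}. So (i) follows from Theorem~\ref{t:lp}(i). For (ii), each $S^{\gamma_l^{-1}}$ is a subfield subgroup of order greater than $c_0$, so $U_l(S) = U(\bar{G})$ for all $l$.
\end{proof}

\subsection{Conjugacy classes}\label{ss:classes}

We say that two elements of groups isomorphic to $T$ have the same \emph{type} if some isomorphism takes one to the other. Let $\kappa(T) < 1$ be the largest proportion of elements of $T$ that have a common type.

\begin{lem}\label{l:est}
There are positive constants $\epsilon$ and $\delta$, depending only on $c$, such that the following hold.
\begin{itemize}
\item[{\rm (i)}] If $S$ is $T$ or a subfield subgroup, then $\mu(S) \geq |S|^\epsilon$.
\item[{\rm (ii)}] We have $\kappa(T) \to 0$ as $|T| \to \infty$.
\item[{\rm (iii)}] If $1 \neq w \in T$, then $t$ and $tw$ have different types for at least $\delta|T|$ elements $t \in T$.
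\end{itemize}
\end{lem}

\begin{proof}
Since $r$ is bounded, (i) follows from the lower bounds on character degrees in \cite{LaS}. For (ii), let $t \in T$. The connected centraliser of $t$ in $\bar{G}$ is $\sigma$-stable and has positive dimension, so it contains at least $\sqrt{q}-1$ elements of $\bar{G}_\sigma$ when $q \geq 4$. Hence $|C_T(t)| \geq (\sqrt{q}-1)/(r+1)$. The proportion of elements with the type of $t$ is at most $|\Out(T)|/|C_T(t)|$, and $|\Out(T)| \leq 18(r+1)f$.

In (iii), the element $t=1$ takes care of any finite number of groups, so we may assume that $\kappa(T) \leq 1/2$. For $g \in T$, let $\eta(g)$ be the proportion of $t \in T$ such that $t$ and $tg$ have different types. Then $\eta$ is a class function and $\eta(gh) \leq \eta(g)+\eta(h)$. Its average value is at least $1-\kappa(T) \geq 1/2$. By \cite[Theorem~1.1]{LSh}, every element of $T$ is a product of $O(\log|T|/\log|w^T|)$ conjugates of $w$. This number is at most a bounded constant $L$, by (i). Therefore $\eta(w) \geq 1/(2L)$.
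\end{proof}

\section{Proof of Theorem \ref{t:op}: short orbits}\label{s:orbits}

For the rest of the paper, $N = T_1 \times \cdots \times T_m$ and $P \leq \Aut(N)$ is transitive on the factors, with $d(P) \leq d$. We assume that $N$ is $c$-bounded and we fix a $P$-class $\mathcal{O}$ of $P$-generating $n$-tuples, where $n \geq 2$. Set $T = T_1$ and let $P_1$ be its stabiliser in $P$. Since $P_1$ maps onto $X/T$, some element of $P_1$ induces a special automorphism of $T$. For the same reason, $|P| \geq m|X:T|$ and thus
\begin{equation}\label{e:order}
|N| \leq c^{|P|}.
\end{equation}

Fix any $D$-system on $T$. By (C1), it transfers unambiguously to each $T_i$. A \emph{box} is a subset $Y_1 \times \cdots \times Y_m$ of $N$ in which each $Y_i$ is closed and nonempty. The semidirect product $N{:}P$ acts on the set of boxes, with $N$ acting by right translation. If $A \leq N$ is $P$-invariant and $Y$ is a box, then we write $s_A(Y)$ for the length of the orbit of $Y$ under $A{:}P$. Let $\mathcal{Y}(j)$ be the set of boxes whose $P$-orbit has length at most $j$.

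\begin{lem}\label{l:boxes}
We have $|\mathcal{Y}(j)| \leq \nu(j)$, where $\nu(j) = j\,(j!)^d\,D^{j \cdot j!}$.
\end{lem}

\begin{proof}
The group $P$ has at most $j(j!)^d$ subgroups $Q$ of index at most $j$. Each of them has at most $j$ orbits on the simple factors, and a box fixed by $Q$ is determined by one component from each orbit. For every $i$, some $x_i \in P$ normalises $T_i$ and induces a special automorphism on it. Since $x_i^{j!} \in Q$, property (C3) leaves at most $D^{j!}$ choices for the $i$-th component.
\end{proof}

The next proposition is the key step in the proof of Theorem~\ref{t:op}.

\begin{prop}\label{p:key}
Let $j \geq 1$. Suppose that for every $(a_1, \dots, a_n) \in \mathcal{O}$ there is a box $Y \neq N$ with $s_{\la a_1\ra_P}(Y) \leq j$. Then $|P|$ is bounded in terms of $j$, $d$ and $D$.
\end{prop}

\begin{proof}
For a tuple in $\mathcal{O}$ and $i \in \{1,2\}$, set
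\[
B_i = \la a_i \ra_P, \qquad A_i = \la a_l : l \neq i\ra_P.
\]
Then $B_1 \leq A_2$, $B_2 \leq A_1$ and $N = \la A_1,A_2\ra$. Put $L = D+1$ and define
\[
j_0 = j, \qquad j_{\ell+1} = 4L\,j_\ell\,\nu(j_\ell)^2 \quad (0 \leq \ell < L).
\]

\medskip
\noindent\emph{Step 1. Some tuple in $\mathcal{O}$ satisfies}
\begin{equation}\label{e:transfer}
s_{B_i}(Y) \leq j_\ell \implies s_{A_i}(Y) \leq j_{\ell+1}
\end{equation}
\emph{for all boxes $Y$, all $i \in \{1,2\}$ and all $0 \leq \ell<L$.}
\medskip

Choose a tuple in $\mathcal{O}$ uniformly at random, and fix $i$ and $\ell$. Condition on the entries $a_l$ with $l \neq i$, which determine $A_i$, and on the coset $A_ia_i$. As $\mathcal{O}$ is closed under $P$-moves, $a_i$ is uniformly distributed on this coset.

If \eqref{e:transfer} fails for $Y$, then both $Y$ and $Ya_i$ belong to $\mathcal{Y}(j_\ell)$, since they lie in a $P$-invariant set of size at most $j_\ell$. So fix $Y \in \mathcal{Y}(j_\ell)$ with $s_{A_i}(Y)>j_{\ell+1}$. Its orbit under $A_i{:}P$ is a union of at most $j_\ell$ orbits of $A_i$, all of the same length. Hence $Ya_i$ is uniformly distributed on a set of more than $j_{\ell+1}/j_\ell$ boxes, and it lies in $\mathcal{Y}(j_\ell)$ with probability at most $\nu(j_\ell)j_\ell/j_{\ell+1}$. Summing over $Y$, the probability that \eqref{e:transfer} fails for this choice of $i$ and $\ell$ is at most
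\[
\frac{\nu(j_\ell)^2j_\ell}{j_{\ell+1}} = \frac{1}{4L}.
\]
There are $2L$ choices for $(i,\ell)$, so a tuple with the required property exists. We fix one for the remainder of the proof.

\medskip
\noindent\emph{Step 2. An increasing sequence of bounded sets of boxes.}
\medskip

By hypothesis, $s_{B_1}(Y) \leq j_0$ for some box $Y \neq N$. Let $i(\ell)$ be $1$ if $\ell$ is odd and $2$ if $\ell$ is even. Let $\mathcal{Z}_1$ be the orbit of $Y$ under $A_1{:}P$ and define
\[
\mathcal{Z}_{\ell+1} = \{Za : Z \in \mathcal{Z}_\ell,\ a \in A_{i(\ell+1)}\} \quad (1 \leq \ell<L).
\]
Then $\mathcal{Z}_1 \subseteq \cdots \subseteq \mathcal{Z}_L$, and $\mathcal{Z}_\ell$ is invariant under $A_{i(\ell)}{:}P$.

We claim that $s_{A_{i(\ell)}}(Z) \leq j_\ell$ for all $Z \in \mathcal{Z}_\ell$. For $\ell=1$ this follows from \eqref{e:transfer}. Assume that it holds for some $\ell<L$ and let $Z \in \mathcal{Z}_\ell$. Since $B_{i(\ell+1)} \leq A_{i(\ell)}$, we have $s_{B_{i(\ell+1)}}(Z) \leq j_\ell$, and \eqref{e:transfer} gives $s_{A_{i(\ell+1)}}(Z) \leq j_{\ell+1}$. Each member of $\mathcal{Z}_{\ell+1}$ is in the $A_{i(\ell+1)}$-orbit of such a box $Z$, so the claim follows. In particular, $\mathcal{Z}_L \subseteq \mathcal{Y}(j_L)$ and thus $|\mathcal{Z}_L| \leq \nu(j_L)$.

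\medskip
\noindent\emph{Step 3. The group $P$ acts faithfully on $\mathcal{Z}_L$.}
\medskip

Let $K_\ell$ be the pointwise stabiliser of $\mathcal{Z}_\ell$ in $N$. It is normalised by $P$ and by $A_{i(\ell)}$. By \eqref{e:stab} it is a box, and being $P$-invariant it is determined by its first component. Since $K_1 \geq \cdots \geq K_L$ and $L>D$, property (C2) implies that $K_\ell = K_{\ell+1}$ for some $\ell<L$. This subgroup is normalised by $A_1$, $A_2$ and $P$, so it is trivial or equal to $N$. It stabilises the nonempty proper subset $Y$, so $K_\ell=1$.

Suppose that $x \in P$ fixes every box in $\mathcal{Z}_L$, and let $a \in A_1 \cup A_2$. For each $Z \in \mathcal{Z}_\ell$ we have $Za \in \mathcal{Z}_{\ell+1}$, so
\[
Za = (Za)^x = Z^xa^x = Za^x.
\]
Therefore $a^xa^{-1} \in K_\ell=1$. Thus $x$ centralises $\la A_1,A_2\ra = N$, which means that $x=1$. We conclude that $|P| \leq \nu(j_L)!$.
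\end{proof}

From now on, the terms \emph{closed} and \emph{dense} refer to the system in Proposition~\ref{p:system}, and $D$ is a constant, depending only on $c$, for which this proposition and Lemma~\ref{l:count} both hold. Let $\pi\colon N \to T$ be the first projection. By an \emph{entry of $\mathcal{O}$} we mean an entry of some tuple in $\mathcal{O}$.

\begin{cor}\label{c:dense}
Let $M \geq 1$ be an integer. If $|N|$ is sufficiently large in terms of $c$, $d$ and $M$, then $\mathcal{O}$ has an entry $b$ such that $B = \la b\ra_P$ has order greater than $M$ and one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $\pi(B)=T$;
\item[{\rm (ii)}] $\pi(B)$ is a proper dense subgroup of order greater than $M$.
\end{itemize}
\end{cor}

\begin{proof}
Enlarge the system by adding all subsets of $T$ of size at most $M$. Then (C1) still holds, and chains have at most $D+M+1$ members. If $x$ is special, then a set of size at most $M$ stabilised by $x^j$ lies in $C_T(x^{j \cdot M!})$, and this group has order at most $D^{j \cdot M!}$ because singletons are closed. So the enlarged collection is a $D'$-system, where $D'$ depends only on $c$ and $M$.

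Apply Proposition~\ref{p:key} to this system with $j=M$. In view of \eqref{e:order}, there is an entry $b$ such that $B = \la b\ra_P$ satisfies $s_B(Y)>M$ for every box $Y \neq N$. Taking $Y = \{1\}$ gives $|B|>M$. The product of the closures of the $m$ projections of $B$ is a box fixed by $B{:}P$, so it is $N$. Hence $\pi(B)$ is dense in the enlarged system. It is therefore dense in the original one, and it equals $T$ if its order is at most $M$.
\end{proof}

\section{Proof of Theorem \ref{t:op}: subfield and diagonal subgroups}\label{s:end}

We retain the notation of Section~\ref{s:orbits}. Fix an integer $M$ which is sufficiently large in terms of $c$, and assume that $|N|$ is large enough for Corollary~\ref{c:dense} to apply. This determines $\lambda(c,d)$.

If $K \leq T$ is $P_1$-invariant, let $\widehat{K}$ be the product of its $m$ images under $P$. A $P$-invariant subgroup $C \leq N$ is contained in $\widehat{K}$ if and only if $\pi(C) \leq K$.

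For $y \geq 2$, let $\mathcal{H}(y)$ be the set of proper $P_1$-invariant subgroups $K<T$ such that either
\begin{itemize}
\item[(a)] $K$ is closed; or
\item[(b)] $K$ is dense, $K = N_T(K')$ and $|K'| \leq y$.
\end{itemize}
By (C3), Proposition~\ref{p:system}(i) and Lemma~\ref{l:count}, we have
\begin{equation}\label{e:H}
|\mathcal{H}(y)| \leq D + D\log y \leq 2D\log y.
\end{equation}

\begin{lem}\label{l:cover}
Let $H<T$ be $P_1$-invariant. Then either $H$ is contained in a member of $\mathcal{H}(y)$, or $H$ is dense and $|H'|>y$.
\end{lem}

\begin{proof}
If $H$ is not dense, then its closure is as in (a). Suppose that $H$ is dense and $|H'| \leq y$. By Proposition~\ref{p:system}(i), $H'$ is a nonabelian simple group, so $K = N_T(H')$ is a proper dense $P_1$-invariant subgroup. Then $K'$ is also simple and it contains $H'$ as a normal subgroup. Hence $K'=H'$ and $K$ is as in (b).
\end{proof}

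\subsection{Subfield subgroups}

\begin{prop}\label{p:onto}
There is an entry $b$ of $\mathcal{O}$ such that $B = \la b\ra_P$ satisfies $\pi(B)=T$ and $|B|>M$.
\end{prop}

\begin{proof}
We may assume that case (ii) of Corollary~\ref{c:dense} holds, so $T$ is large and $|T|>M$. Among the entries $b$ of $\mathcal{O}$ for which $H = \pi(\la b\ra_P)$ is dense, choose one such that $S = H'$ has maximal order. Set $B = \la b\ra_P$. By Proposition~\ref{p:system}(i) and the choice of $M$, we may assume that $|S|$ exceeds any given function of $c$. If $S=T$ then we are done, so suppose that $S \neq T$.

Let $K_0 = N_T(S)$, so $B \leq \widehat{K}_0 \neq N$. Since the tuple containing $b$ $P$-generates $N$, it has another entry $a \notin \widehat{K}_0$. For each $\alpha \in B$, the element $\alpha a$ is an entry of $\mathcal{O}$. By the maximality of $|S|$ and Lemma~\ref{l:cover}, we have $\alpha a \in \widehat{K}$ for some $K \in \mathcal{H}(|S|)$. Moreover $K \neq K_0$, since $\alpha \in \widehat{K}_0$ and $a \notin \widehat{K}_0$.

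No member $K \neq K_0$ of $\mathcal{H}(|S|)$ contains $S$. For closed $K$, this is because $S$ is dense, by Proposition~\ref{p:system}(ii). For dense $K$, the inclusion $S \leq K$ would give $S \leq K'$, so $S=K'$ by comparing orders, and then $K = K_0$. Therefore
\[
|B:B \cap \widehat{K}| \geq |H:H \cap K| \geq |S:S \cap K| \geq \mu(S).
\]
The set of $\alpha \in B$ with $\alpha a \in \widehat{K}$ is empty or a coset of $B \cap \widehat{K}$, and we have shown that these sets cover $B$. By \eqref{e:H} and Lemma~\ref{l:est}(i), it follows that
\[
|S|^\epsilon \leq \mu(S) \leq 2D\log|S|.
\]
This is false if $|S|$ is large.
\end{proof}

\subsection{Diagonal subgroups}

Let $B \leq N$ be $P$-invariant with $\pi(B)=T$. Then $B$ is a subdirect product of the $T_i$. By Scott's lemma \cite[p.~328]{Scott}, it is a direct product of full diagonal subgroups, one for each part of a partition of $\{1, \dots, m\}$. We call the parts the \emph{blocks} of $B$. They are permuted transitively by $P$, and $|B| = |T|^u$ where $u$ is the number of blocks. If $i$ and $j$ lie in the same block and $z \in B$, then
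\begin{equation}\label{e:type}
\text{$z(i^x)$ and $z(j^x)$ have the same type for all $x \in P$.}
\end{equation}

\begin{prop}\label{p:full}
There is an entry $b$ of $\mathcal{O}$ with $\la b \ra_P = N$.
\end{prop}

\begin{proof}
Choose an entry $b$ such that $B = \la b\ra_P$ has maximal order subject to $\pi(B)=T$, and let $u$ be the number of blocks of $B$. By Proposition~\ref{p:onto}, $|T|^u>M$. Suppose that $B \neq N$. Then the tuple containing $b$ has another entry $a \notin B$.

Use $B$ to identify the simple factors within each block. Since $a \notin B$, some block contains indices $i_0$ and $i_1$ with $a(i_0) \neq a(i_1)$. Extend $i_1$ to a set $i_1, \dots, i_u$ of representatives of the blocks. Choose $\alpha \in B$ uniformly at random, so its values on the $u$ blocks are independent and uniformly distributed. Set $z = \alpha a$ and $C = \la z\ra_P$, and note that $z$ is an entry of $\mathcal{O}$. We make three estimates.

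First, $z(i_1)$ is uniformly distributed and $z(i_0) = z(i_1)w$, where $w = a(i_1)^{-1}a(i_0) \neq 1$. By Lemma~\ref{l:est}(iii), these two coordinates have different types with probability at least $\delta$.

Next let $i$ and $j$ be in different blocks of $B$. Form a graph on the set of blocks by joining the blocks of $i^x$ and $j^x$ for each $x \in P$. It has no loops and no isolated vertices, so it has a spanning forest with at least $u/2$ edges. Root each tree, and reveal the values of $\alpha$ one block at a time, with each block coming after its parent. Each edge of the forest comes from some pair $i^x,j^x$. When the later of its two ends is revealed, the corresponding coordinate of $z$ is uniformly distributed, so the two coordinates have the same type with conditional probability at most $\kappa(T)$. Hence $z$ satisfies \eqref{e:type} for the pair $i,j$ with probability at most $\kappa(T)^{u/2}$.

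Finally, if $\pi(C) \neq T$, then Lemma~\ref{l:cover} shows that $z \in \widehat{K}$ for some $K \in \mathcal{H}(|T|)$. The subgroup $B \cap \widehat{K}$ has a proper image in each of the $u$ simple factors of $B$, so its index is at least $\mu(T)^u$. By \eqref{e:H}, the probability that $\pi(C) \neq T$ is at most $2D\mu(T)^{-u}\log|T|$.

By Lemma~\ref{l:est}, the quantity
\[
(u+1)^2\kappa(T)^{u/2} + 2D\mu(T)^{-u}\log|T|
\]
tends to $0$ uniformly in $u$ as $|T| \to \infty$, and it also tends to $0$ as $u \to \infty$ for each fixed $T$. Since $|T|^u>M$ and $M$ is large, it is less than $\delta$. So we can choose $\alpha$ such that $\pi(C)=T$ and \eqref{e:type} fails for $z$ and every pair of distinct indices from $i_0,i_1, \dots, i_u$. These indices then lie in $u+1$ different blocks of $C$. Thus $|C|>|B|$, which contradicts the choice of $b$.
\end{proof}

This proves Theorem~\ref{t:op}. By Section~\ref{s:reduction}, Theorems~\ref{t:main} and~\ref{t:general} and their corollaries follow.

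\end{document}
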